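\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uD}{\underline{D}_0}
\newcommand{\udt}{\underline{\partial}_t}
\newcommand{\oa}{\overline{a}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\Lpot}{L^2_{\mathrm{pot}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[A short proof of homogenization with divergence-free drift]{A short proof of homogenization with space-time ergodic divergence-free drift}
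\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehrman showed that diffusion equations with a space-time ergodic, divergence-free drift and a square-integrable stream matrix homogenize in law to an equation with Stratonovich transport noise, provided the spatial average of the drift obeys an invariance principle. We give a short proof under the same hypotheses. A Liouville theorem on the probability space yields, by orthogonality, the effective matrix together with smooth, bounded, stationary approximate correctors. One energy estimate then compares the solution with that of an equation with constant diffusion matrix, and the noise comes from the continuous mapping theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ve\to0$ in the Cauchy problem
\begin{equation}\label{eq}
\partial_t\rho^\ve=\nabla\cdot A^\ve\nabla\rho^\ve+\ve^{-1}B^\ve\cdot\nabla\rho^\ve+f\ \text{ in }Q=\R^d\times(0,T),\qquad\rho^\ve(\cdot,0)=g,
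\end{equation}
with $f\in L^2(Q)$ and $g\in L^2(\R^d)$. The environment is a probability space $(\Omega,\mathcal F,\mathbb P)$ with a jointly measurable, measure-preserving, ergodic action $\{\tau_{x,t}\}$ of $\R^{d+1}$. For a random variable $G$ and $\ve\in(0,1]$ we write
\[G^\ve(x,t)=G(\tau_{x/\ve,\,t/\ve^2}\,\omega).\]
The random matrix $A$ need not be symmetric. For constants $0<\lambda\le\Lambda$ it almost surely satisfies
\begin{equation}\label{elliptic}
\xi\cdot A\xi\ge\lambda\abs{\xi}^2\quad\text{and}\quad\abs{A\xi}\le\Lambda\abs{\xi}\quad\text{for all }\xi\in\R^d.
\end{equation}
The drift satisfies
\begin{equation}\label{drift}
B\in L^2(\Omega;\R^d),\qquad\E[B]=0,\qquad\nabla\cdot B^\ve=0\ \text{ almost surely.}
\end{equation}
Derivatives in $(x,t)$ are distributional, repeated indices are summed, and the divergence of a matrix field is $(\nabla\cdot\sigma)_k=\partial_j\sigma_{jk}$.

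The spatial shifts alone need not be ergodic. Call a random variable \emph{spatially invariant} if each $\tau_{x,0}$ leaves it almost surely unchanged, and let $\uB$ be the conditional expectation of $B$ given the spatially invariant events. We require a stream matrix for $B-\uB$: there is a skew-symmetric
\begin{equation}\label{stream}
S\in L^2(\Omega;\R^{d\times d})\quad\text{with}\quad\ve\nabla\cdot S^\ve=B^\ve-\uB^\ve\ \text{ almost surely.}
\end{equation}
Conditions \eqref{drift} and \eqref{stream} do not depend on $\ve$. The field $\uB^\ve$ is a function of time only, up to null sets. With
\[M=A+S\qquad\text{and}\qquad w^\ve(t)=\ve^{-1}\int_0^t\uB^\ve(0,s)\dd s,\]
equation \eqref{eq} is therefore the same as
\begin{equation}\label{neq}
\partial_t\rho^\ve=\nabla\cdot M^\ve\nabla\rho^\ve+\dot w^\ve\cdot\nabla\rho^\ve+f\ \text{ in }Q,\qquad\rho^\ve(\cdot,0)=g.
\end{equation}
The last hypothesis is that, for a matrix $\Sigma\in\R^{d\times d}$ and a standard Brownian motion $W$ in $\R^d$,
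\begin{equation}\label{path}
w^\ve\to\Sigma W\ \text{ in law on }C([0,T];\R^d)\text{ as }\ve\to0.
\end{equation}

By a solution we mean a distributional solution in
\[X=L^2([0,T];H^1(\R^d))\cap C([0,T];L^2(\R^d)),\]
and $\norm{\cdot}_X$ is the sum of the two norms. Convergence in law on $X$ refers to the topology generated by the weak topology of the first space and the norm topology of the second. The following is the main theorem of Fehrman \cite[Theorem~1.1]{Feh24}.

\begin{thm}\label{thm_main}
Assume \eqref{elliptic}, \eqref{drift}, \eqref{stream} and \eqref{path}. There is a deterministic $\oa\in\R^{d\times d}$, with $\xi\cdot\oa\xi\ge\lambda\abs{\xi}^2$ for all $\xi$, such that for all $f\in L^2(Q)$ and $g\in L^2(\R^d)$ the solutions $\rho^\ve$ of \eqref{neq} converge in law on $X$, as $\ve\to0$, to the solution of
\begin{equation}\label{spde}
\mathrm{d}\orho=(\nabla\cdot\oa\nabla\orho+f)\dd t+\nabla\orho\circ\Sigma\dd W_t\ \text{ in }Q,\qquad\orho(\cdot,0)=g.
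\end{equation}
\end{thm}

Two comments on the statement are in order. First, the statement in \cite{Feh24} does not name the topology on $L^2([0,T];H^1(\R^d))$. The proof there uses the weak one, and the assertion is false for the norm topology even when $B=0$ (Remark~\ref{rem_false}).

Second, we prove somewhat more. The data need not be continuous, as they are in \cite{Feh24}. Moreover, Theorem~\ref{thm_compare} shows without \eqref{path} that replacing $M^\ve$ by $\oa$ in \eqref{neq} changes the solution by $o(1)$ in $L^2(\Omega;C([0,T];L^2(\R^d)))$.

\subsection{Elements of the proof}
The argument of \cite{Feh24} starts from exact correctors, which are in general neither bounded nor stationary. To control them it establishes an ergodic theorem along the paths $w^\ve$, then space-time sublinearity, and then an energy equality. It concludes with transposed and regularized correctors, perturbed test functions, tightness and the Skorokhod representation.

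We work instead with smooth, bounded, stationary functions that solve the cell problem up to a small error. There are two steps.

The first is to find such functions. This amounts to the density of an explicit subspace of $L^2(\Omega;\R^d)$, and hence to a Liouville theorem for the fields orthogonal to it. We prove that theorem by testing with the sine of a rescaled spatial increment of the potential, and averaging over the increment. Increments are stationary, so the time derivative and the transport by $\uB$ vanish in expectation. In particular, the growth of the potential in time never has to be estimated.

The second is an energy estimate for a two-scale expansion. We expand around the solution of the equation with diffusion matrix $\oa$ and the \emph{same} transport $\dot w^\ve\cdot\nabla$. That solution depends on $\omega$ only through $w^\ve$, which is spatially invariant. The mean square of the error is therefore bounded by stationarity alone, whatever the path does.

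Thus no ergodic theorem, compact embedding, tightness argument or change of probability space is needed. Besides elementary Hilbert space theory and weak convergence of measures, we quote only the theory of parabolic equations with bounded coefficients and the It\^o--Wentzell formula, in the forms stated in Section~\ref{sec_wp}.

\subsection{Overview of the literature}
For steady flows with a square-integrable stream matrix, see Oelschl\"ager \cite{Oel}, Fannjiang and Papanicolaou \cite{FP}, Kozma and T\'oth \cite{KT}, and Fehrman \cite{Feh23}. Time-dependent flows for which no noise survives were treated by Landim, Olla and Yau \cite{LOY} and by Komorowski and Olla \cite{KO}. Lau \cite{Lau} has recently obtained quantitative parabolic results under decorrelation assumptions. We know of no earlier proof of Theorem~\ref{thm_main} other than that of \cite{Feh24}. From that paper we take the splitting of the drift, the form of the cell problem and the change of variables that removes the noise, but we use none of its results.

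Several other ideas are borrowed. Testing with a bounded function of a sublinear potential, while passing back and forth between the drift and its stream matrix, goes back to \cite[Lemma~3.27]{Oel}. It underlies \cite[Proposition~2.6]{Feh24}, the closest predecessor of our Proposition~\ref{prop_liouville}; we combine it with a doubling of variables in the spirit of Kru\v zkov \cite{Kru}. Deducing a limit theorem from the density of the range of an operator is the principle of the relaxed sector condition of Horv\'ath, T\'oth and Vet\H{o} \cite{HTV}, applied to steady divergence-free environments in \cite{KT,Tot}. Smooth approximate correctors are familiar from almost periodic homogenization \cite[Chapter~7]{JKO}, and Fannjiang \cite{Fan} used approximate correctors for unbounded steady flows. The form of the expansion \eqref{expansion}, with a flux corrector at order $\ve^2$, is that of Geng and Shen \cite{GS} for periodic parabolic systems. Finally, \eqref{transport} is an instance of the mass-transport principle \cite[Chapter~8]{LP}.

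\subsection{Organization of the paper}
Section~\ref{sec_cor} constructs $\oa$ and the approximate correctors. Section~\ref{sec_hom} treats well-posedness and proves Theorem~\ref{thm_main}. Appendix~\ref{sec_grad}, which the proof does not use, discusses the convergence of the gradients.

\section{The approximate correctors}\label{sec_cor}

From now on \eqref{elliptic}, \eqref{drift} and \eqref{stream} are in force. Hypothesis \eqref{path} is used only at the end of Section~\ref{sec_hom}.

\subsection{Functional analysis on $\Omega$}\label{sec_fa}
We use the standard calculus of stationary fields \cite[Chapter~7]{JKO}. Write $\norm{\cdot}$ for the norm of $L^2(\Omega)$, and set $\tau_{x,t}G=G\circ\tau_{x,t}$ and $\tau_x=\tau_{x,0}$. These operators form a strongly continuous unitary group. Its skew-adjoint generators are $D_0$ in time and $D=(D_1,\dots,D_d)$ in space. Let $\cH$ be the domain of $D$, with norm $\norm{G}+\norm{DG}$.

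For $\eta\in C_c^\infty(\R^{d+1})$ let $\eta*G=\int\eta(x,t)\,\tau_{x,t}G\dd x\dd t$. This operator commutes with the generators, and it is self-adjoint when $\eta$ is even. Let $\cD$ be the span of all $\eta*G$ with $G$ bounded. The space $\cD$ is dense in $L^2(\Omega)$ and in $\cH$, and its elements have smooth realizations with all derivatives bounded uniformly in $\omega$. Let $\Lpot$ be the closure of $\{D\phi:\phi\in\cD\}$ in $L^2(\Omega;\R^d)$.

Since $\uB$ is spatially invariant, the material derivative
\[\uD=D_0-\uB\cdot D\]
maps $\cD$ to $\cH$ and commutes with $D$ and with every $\tau_x$.

Put $B^\circ=B-\uB$. Hypothesis \eqref{stream} says that $D\cdot(\eta*S)=\eta*B^\circ$ for every $\eta$. Consequently
\begin{equation}\label{ibp}
\E[B^\circ G]=\E[S\,DG],\qquad\E[B^\circ\cdot DG]=0,\qquad\E[\uB\cdot DG]=0\qquad\text{for }G\in\cH.
\end{equation}
Indeed, for $G\in\cD$ the first two identities follow by integration by parts and the skew-symmetry of $S$, and the third follows from $D\uB=0$. All three extend by density. We also have
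\begin{equation}\label{swap}
\E[V\cdot S\,DG]=\E[G\,B^\circ\cdot V]\qquad\text{for }V\in\Lpot\text{ and }G\in\cD.
\end{equation}
For $V=D\phi$ with $\phi\in\cD$, apply the $j$th component of the first identity in \eqref{ibp} to $GD_j\phi$ and sum over $j$; the second derivatives of $\phi$ cancel by skew-symmetry. The general case follows by density.

\subsection{The Liouville theorem}
The next proposition contains the main difficulty. One would like to take $D(D\cdot\psi)=V$ in \eqref{adjoint}, but $SV$ is only known to be integrable.

\begin{prop}\label{prop_liouville}
If $V\in\Lpot$ satisfies
\begin{equation}\label{adjoint}
\E[V\cdot\uD\psi]=\E[V\cdot MD(D\cdot\psi)]\qquad\text{for all }\psi\in\cD^d,
\end{equation}
then $V=0$.
\end{prop}

\begin{proof}
For $\kappa>0$ and $y\in\R^d$ define
\[\theta_y=\int_0^1y\cdot\tau_{sy/\kappa}V\dd s,\qquad\text{so that}\quad\norm{\theta_y}\le\abs{y}\norm{V}.\]
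If $V$ is replaced by $D\phi$ with $\phi\in\cD$, then $\theta_y$ becomes $\kappa(\tau_{y/\kappa}\phi-\phi)$. Approximating $V$ by such gradients, we find that $\theta_y\in\cH$, that $y\mapsto\theta_y$ is $C^1$ with values in $L^2(\Omega)$, and that
\begin{equation}\label{theta}
\nabla_y\theta_y=\tau_{y/\kappa}V,\qquad D\theta_y=\kappa(\nabla_y\theta_y-V),\qquad\tau_{-y/\kappa}\theta_y=-\theta_{-y},\qquad\lim_{\kappa\to0}\norm{\theta_y}=0.
\end{equation}
For bounded $G\in\cH$ let
\[\ell(G)=\E[V\cdot A\,DG]+\E[G\,B^\circ\cdot V].\]
Since $B^\circ\cdot V\in L^1(\Omega)$, the functional $\ell$ is continuous along uniformly bounded sequences that converge in $\cH$. By \eqref{swap}, $\ell(G)=\E[V\cdot MDG]$ for $G\in\cD$.

\emph{Step 1: the function $y\mapsto\ell(\sin\theta_y)$ is odd.} For $G\in\cD$, the field $\psi=y\int_0^1\tau_{-sy/\kappa}G\dd s$ belongs to $\cD^d$ and has divergence $\kappa(G-\tau_{-y/\kappa}G)$. Thus \eqref{adjoint} gives
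\begin{equation}\label{increment}
\E[\theta_y\,\uD G]=\kappa\,\ell(G-\tau_{-y/\kappa}G).
\end{equation}
Let $\eta_n\ge0$ be an even approximate identity on $\R^{d+1}$, and take $G_n=\eta_n*\sin(\eta_n*\theta_y)\in\cD$. Then $\abs{G_n}\le1$ and $G_n\to\sin\theta_y$ in $\cH$. Integration by parts and the last identity in \eqref{ibp} give
\begin{align*}
\E[\theta_yD_0G_n]&=-\E[\sin(\eta_n*\theta_y)\,D_0(\eta_n*\theta_y)]=\E[D_0\cos(\eta_n*\theta_y)]=0,\\
\E[\theta_y\,\uB\cdot DG_n]&=-\E[G_n\,\uB\cdot D\theta_y]\longrightarrow\E[\uB\cdot D\cos\theta_y]=0.
\end{align*}
Passing to the limit in \eqref{increment} and using the third identity in \eqref{theta}, we obtain $\ell(\sin\theta_y)+\ell(\sin\theta_{-y})=0$.

\emph{Step 2: averaging in $y$.} Write $A^*$ for the transpose of $A$. By \eqref{theta}, the first term of $\ell(\sin\theta_y)$ is
\[\E[V\cdot A\,D\sin\theta_y]=\kappa\,\nabla_y\cdot\E[A^*V\sin\theta_y]-\kappa\,\E[V\cdot AV\cos\theta_y].\]
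Again by \eqref{theta}, $V\sin\theta_y=\kappa^{-1}D\cos\theta_y-\nabla_y\cos\theta_y$. Hence, by the second and then the first identity in \eqref{ibp}, the other term is
\[\E[B^\circ\cdot V\sin\theta_y]=-\nabla_y\cdot\E[B^\circ\cos\theta_y]=\kappa\,\nabla_y\cdot\E[S(\tau_{y/\kappa}V-V)\sin\theta_y].\]
Add these equations and integrate against an even $\chi\in C_c^\infty(\R^d)$ with $\int\chi=1$. The left side vanishes by Step~1, and so
\[\int\chi(y)\,\E[V\cdot AV\cos\theta_y]\dd y=-\int\nabla\chi(y)\cdot\E\big[\big(A^*V+S(\tau_{y/\kappa}V-V)\big)\sin\theta_y\big]\dd y.\]
The expectation on the right has modulus at most $\norm{V}\,\norm{(\Lambda+2\abs{S})\sin\theta_y}$. For each $y$, we have $\theta_y\to0$ in probability as $\kappa\to0$. By dominated convergence the right side tends to $0$ and the left side tends to $\E[V\cdot AV]\ge\lambda\norm{V}^2$. Therefore $V=0$.
\end{proof}

\subsection{The correctors and the homogenized coefficient}
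A single density argument now provides the effective matrix, the correctors $\phi_i$, and the flux correctors $\psi_i$ and $\sigma_i$.

\begin{prop}\label{prop_cor}
There is a matrix $\oa\in\R^{d\times d}$, with $\xi\cdot\oa\xi\ge\lambda\abs{\xi}^2$ for all $\xi$, that has the following property. For every $\delta>0$ there are $\psi_i\in\cD^d$, skew-symmetric $\sigma_i\in\cD^{d\times d}$ and $r_i\in L^2(\Omega;\R^d)$, $1\le i\le d$, such that, with $\phi_i=D\cdot\psi_i$,
\begin{equation}\label{cell}
M(e_i+D\phi_i)=\oa e_i+\uD\psi_i+D\cdot\sigma_i+r_i\qquad\text{and}\qquad\sum_i\norm{r_i}^2\le\delta^2.
\end{equation}
\end{prop}

\begin{proof}
Consider the following subspace of $L^2(\Omega;\R^d)$:
\[\cR=\big\{\uD\psi-MD(D\cdot\psi)+D\cdot\sigma\ :\ \psi\in\cD^d,\ \sigma\in\cD^{d\times d}\text{ skew-symmetric}\big\}.\]
We claim that a field $V$ orthogonal to $\cR$ and to the constants vanishes. By Proposition~\ref{prop_liouville}, it suffices to show that the component $Z$ of $V$ orthogonal to $\Lpot$ is zero.

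Each $D\cdot\sigma$ is orthogonal to $V$ and to $\Lpot$, hence to $Z$. For $\psi\in\cD^d$ and $\sigma_{jk}=D_j\psi_k-D_k\psi_j$ we have $D_jD_j\psi=D(D\cdot\psi)+D\cdot\sigma$, so $\E[Z\cdot D_jD_j\psi]=0$. Fix an even $\eta$ and take $\psi=\eta*G$ with $G$ an arbitrary bounded vector. This shows that $D_jD_j(\eta*Z)=0$. Pairing with $\eta*Z$, we see that $\eta*Z$ is spatially invariant.

If $G$ is also spatially invariant, then $D\psi=0$, so $D_0\psi$ lies in $\cR$ and is orthogonal to $\Lpot$. Thus
\[0=\E[Z\cdot D_0\psi]=-\E[D_0(\eta*Z)\cdot G].\]
Taking for $G$ the componentwise sign of $D_0(\eta*Z)$, we get $D_0(\eta*Z)=0$. By ergodicity $\eta*Z$ is constant, and the constant is zero because $\E[Z]=\E[V]=0$. Letting $\eta$ run through an approximate identity proves the claim.

The space $\R^d+\overline{\cR}$ is therefore dense. As the sum of a finite-dimensional subspace and a closed one it is also closed, so it is all of $L^2(\Omega;\R^d)$. Choose $\oa e_i\in\R^d$ with $Me_i-\oa e_i\in\overline{\cR}$. This gives \eqref{cell}.

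For the ellipticity, note that for $\xi\in\R^d$, any $\psi,\sigma$ as in the definition of $\cR$, and $\phi=D\cdot\psi$,
\begin{equation}\label{orth}
\E[(\xi+D\phi)\cdot(\uD\psi+D\cdot\sigma)]=-\E[\phi\,\uD\phi]=0.
\end{equation}
Multiply \eqref{cell} by $\xi_i$, sum over $i$, and pair with the bounded field $P=\xi+\xi_iD\phi_i$. Since $\E[P]=\xi$, we have $\norm{P}\ge\abs{\xi}$. For $\delta<\lambda$, \eqref{orth} now gives
\[\xi\cdot\oa\xi=\E[P\cdot AP]-\E[P\cdot\xi_ir_i]\ge\lambda\norm{P}^2-\delta\abs{\xi}\norm{P}\ge(\lambda-\delta)\abs{\xi}^2.\]
Let $\delta\to0$.
\end{proof}

\section{The proof of homogenization}\label{sec_hom}

\subsection{Well-posedness of \eqref{neq} and \eqref{spde}}\label{sec_wp}
Well-posedness is treated as standard in \cite{Feh24}. We include a proof because both the drift and the domain are unbounded.

We use two classical facts. First, the space $Y=L^2([0,T];H^1(\R^d))\cap H^1([0,T];H^{-1}(\R^d))$ embeds continuously in $X$, and $\frac{\mathrm d}{\mathrm dt}\int v^2=2\langle\partial_tv,v\rangle$ for $v\in Y$ \cite{LM}. Second, let $a$ and $b$ be bounded and measurable, with $a$ satisfying \eqref{elliptic}. Then $\partial_t\rho=\nabla\cdot a\nabla\rho+b\cdot\nabla\rho+f$, $\rho(\cdot,0)=g$, has a unique solution in $Y$, and
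\begin{equation}\label{kernel}
\rho(x,t)=\int p(x,t;y,0)g(y)\dd y+\int_0^t\!\!\int p(x,t;y,s)f(y,s)\dd y\dd s,
\end{equation}
where the fundamental solution $p\ge0$ is continuous for $s<t$ and $\int p(x,t;y,s)\dd y=1$ \cite{Aro}.

Below, $\chi_R=\chi_1(\cdot/R)$, where $\chi_1\in C_c^\infty(\R^d)$ equals one near the origin.

\begin{lem}\label{lem_energy}
Let $a$ satisfy \eqref{elliptic} on $Q$, and let $b\in L^2_{\mathrm{loc}}(\overline Q;\R^d)$ be divergence-free. Suppose that $v\in X$ solves $\partial_tv=\nabla\cdot a\nabla v+b\cdot\nabla v+h+\nabla\cdot F$, and that $bv$, $h$ and $F$ belong to $L^2(Q)$. Then
\[\norm{v}_X\le c(\lambda,T)\big(\norm{v(\cdot,0)}_{L^2(\R^d)}+\norm{h}_{L^2(Q)}+\norm{F}_{L^2(Q)}\big).\]
\end{lem}

\begin{proof}
Since $b\cdot\nabla v=\nabla\cdot(bv)$, we have $v\in Y$ and may test with $v$. The estimate follows from the inequalities of Young and Gr\"onwall once we know that $\int vb\cdot\nabla v\dd x=0$ for almost every $t$. If $v_N$ is the truncation of $v$ at $\pm N$, then $\nabla\cdot b=0$ gives
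\[2\int\chi_Rv_N\,b\cdot\nabla v_N\dd x=-\int v_N^2\,b\cdot\nabla\chi_R\dd x.\]
Let $N\to\infty$ and then $R\to\infty$, using that $bv$, $v$ and $\nabla v$ are square integrable.
\end{proof}

\begin{prop}\label{prop_wp}
Let $\ve\in(0,1]$, $f\in L^2(Q)$ and $g\in L^2(\R^d)$. Almost surely \eqref{eq}, or equivalently \eqref{neq}, has exactly one solution $\rho^\ve\in X$. It is measurable in $\omega$, and $B^\ve\rho^\ve\in L^2(\Omega\times Q)$.
\end{prop}

\begin{proof}
The value of $\ve$ plays no role, so take $\ve=1$ and write $a=A^1$ and $b=B^1$.

\emph{Existence.} Since $D\cdot(\eta*S)=\eta*B^\circ$, truncating and mollifying $S$ gives skew-symmetric $S_n\in\cD^{d\times d}$ with $D\cdot S_n\to B^\circ$ in $L^2(\Omega)$. Then $B_n=D\cdot S_n+\uB\mathbf 1_{\{\abs{\uB}\le n\}}$ tends to $B$ in $L^2(\Omega)$, and $b_n=B_n^1$ is bounded and divergence-free. Let $\rho_n$ and $p_n$ be the solution and the fundamental solution for the drift $b_n$. They are measurable in $\omega$, because solutions depend continuously on uniformly bounded coefficients under local convergence in measure. By uniqueness, a spatial shift of $\omega$ translates both spatial arguments of $p_n$. Hence
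\begin{equation}\label{transport}
\E\int\abs{b_n(x,t)}^2p_n(x,t;y,s)\dd x=\E\int\abs{b_n(0,t)}^2p_n(0,t;y-x,s)\dd x=\norm{B_n}^2.
\end{equation}
The Cauchy--Schwarz inequality in \eqref{kernel} now gives, for every $t$,
\[\E\int\abs{b_n\rho_n}^2(x,t)\dd x\le(1+T)\norm{B_n}^2\big(\norm{g}_{L^2(\R^d)}^2+\norm{f}_{L^2(Q)}^2\big).\]
Together with Lemma~\ref{lem_energy} and the equation $\partial_t\rho_n=\nabla\cdot(a\nabla\rho_n+b_n\rho_n)+f$, this bounds $\rho_n$ in $L^2(\Omega;Y)$. Pass to a subsequence with weak limit $\rho$. Since $b_n\to b$ in $L^2(\Omega\times Q')$ for bounded $Q'\subset Q$, we have $b_n\rho_n\rightharpoonup b\rho$ in $L^2(\Omega\times Q)$. Thus $\rho$ is almost surely a solution. By \eqref{kernel}, it is bounded if $f$ and $g$ are.

\emph{Uniqueness.} Fix a countable subset of $C_c^\infty(Q)$ that is dense in $L^2(Q)$. For each $h$ in this set, the same construction run backward in time almost surely gives a bounded $\zeta\in Y$ with
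\[b\zeta\in L^2(Q),\qquad-\partial_t\zeta=\nabla\cdot(a^*\nabla\zeta-b\zeta)+h,\qquad\zeta(\cdot,T)=0.\]
Let $v\in X$ be the difference of two solutions, and test its equation with a spatial mollification of $\chi_R\zeta$. The mollification can be removed because $\zeta$ is bounded and $b\cdot\nabla v\in L^1_{\mathrm{loc}}(\overline Q)$. We can then let $R\to\infty$ because $\chi_R\zeta\to\zeta$ in $Y$ and $b\zeta\in L^2(Q)$. The result is
\[0=-\int_0^T\langle\partial_t\zeta,v\rangle+\int_Q(a^*\nabla\zeta-b\zeta)\cdot\nabla v=\int_Qhv.\]
Hence $v=0$.
\end{proof}

We turn to the limit equation. For $w\in C([0,T];\R^d)$ with $w(0)=0$, define
\[u[w](x,t)=\tilde u(x+w(t),t),\]
where $\tilde u\in Y$ solves
\begin{equation}\label{heat}
\partial_t\tilde u=\nabla\cdot\oa\nabla\tilde u+f(x-w(t),t),\qquad\tilde u(\cdot,0)=g.
\end{equation}
Translations are strongly continuous isometries of $L^2(\R^d)$ and $H^1(\R^d)$. By Lemma~\ref{lem_energy}, the map $w\mapsto u[w]$ is therefore continuous into $C([0,T];L^2(\R^d))$. The same lemma and Proposition~\ref{prop_wp} give the deterministic bound
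\begin{equation}\label{apriori}
\norm{\rho^\ve}_X+\norm{u[w]}_X\le c(\lambda,T)\big(\norm{g}_{L^2(\R^d)}+\norm{f}_{L^2(Q)}\big).
\end{equation}
By the It\^o--Wentzell formula \cite{Kry}, an adapted process $\orho$ with paths in $X$ solves \eqref{spde} if and only if $\orho(x-\Sigma W_t,t)$ solves \eqref{heat} with $w=\Sigma W$. So $u[\Sigma W]$ is the unique solution of \eqref{spde}.

\subsection{The proof of homogenization}

\begin{thm}\label{thm_compare}
Assume \eqref{elliptic}, \eqref{drift} and \eqref{stream}, and let $\oa$ be as in Proposition~\ref{prop_cor}. For all $f\in L^2(Q)$ and $g\in L^2(\R^d)$,
\[\lim_{\ve\to0}\E\Big[\sup_{t\in[0,T]}\norm{\rho^\ve(\cdot,t)-u[w^\ve](\cdot,t)}_{L^2(\R^d)}^2\Big]=0.\]
\end{thm}

\begin{proof}
By linearity and \eqref{apriori}, we may assume that $f$ and $g$ are smooth and compactly supported. Fix $\delta>0$ and take $\psi_i,\phi_i,\sigma_i$ and $r=(r_i)$ from Proposition~\ref{prop_cor}. The constants $c$ and $c_\delta$ below are deterministic and independent of $\ve$, and $c$ is also independent of $\delta$.

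Let $u=u[w^\ve]$ and $k=\abs{\nabla f}+\sum_{j=0}^3\abs{\nabla^ju}$. Applying \eqref{apriori} to derivatives of the data gives $\sup_t\int k(x,t)^2\dd x\le c$. For fixed $(x,t)$, the random variable $k(x,t)$ is a function of $w^\ve$, so it is spatially invariant. For every $G\in L^2(\Omega)$, a shift of $\omega$ by $x/\ve$ therefore gives
\begin{equation}\label{average}
\E\int_Q\abs{G^\ve(x,t)}^2k(x,t)^2\dd x\dd t=\E\int_Q\abs{G^\ve(0,t)}^2k(x,t)^2\dd x\dd t\le c\norm{G}^2.
\end{equation}

Define the two-scale expansion
\begin{equation}\label{expansion}
v=u+\ve^2\nabla\cdot(\psi_i^\ve\,\partial_iu)=u+\ve\phi_i^\ve\,\partial_iu+\ve^2\psi_i^\ve\cdot\nabla\partial_iu.
\end{equation}
The operator $\udt=\partial_t-\dot w^\ve\cdot\nabla$ commutes with $\nabla$, and it satisfies $\udt u=\nabla\cdot\oa\nabla u+f$ and $\ve^2\udt\psi_i^\ve=(\uD\psi_i)^\ve$. The two expressions for $v$ give, respectively,
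\begin{align}
\udt v&=f+\nabla\cdot\big((\oa e_i+\uD\psi_i)^\ve\,\partial_iu+\ve^2\psi_i^\ve\,\partial_i\udt u\big),\notag\\
\nabla v&=(e_i+D\phi_i)^\ve\,\partial_iu+\ve q,\qquad q=\phi_i^\ve\nabla\partial_iu+\ve\nabla(\psi_i^\ve\cdot\nabla\partial_iu).\label{gradv}
\end{align}
By skew-symmetry, $\nabla\cdot((D\cdot\sigma_i)^\ve\partial_iu)=\ve\nabla\cdot(\sigma_i^\ve\nabla\partial_iu)$. Hence \eqref{cell} yields
\[\udt v-\nabla\cdot M^\ve\nabla v=f-\nabla\cdot F,\]
where
\[F=r_i^\ve\,\partial_iu+\ve\sigma_i^\ve\nabla\partial_iu+\ve M^\ve q-\ve^2\psi_i^\ve\,\partial_i(\nabla\cdot\oa\nabla u+f).\]
The correctors and their derivatives on $\Omega$ are bounded, so $v\in X$ and
\[\abs{v-u}\le c_\delta\ve k,\qquad\abs{q}\le c_\delta k,\qquad\abs{F}\le\big(\abs{r^\ve}+c_\delta\ve(1+\abs{S^\ve})\big)k.\]
By \eqref{average}, we have $B^\ve v\in L^2(\Omega\times Q)$ and $\E\int_Q\abs{F}^2\le c\delta^2+c_\delta\ve^2$.

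The difference $\rho^\ve-v$ solves the equation in \eqref{eq} with $f$ replaced by $\nabla\cdot F$, and its initial value has $L^2$-norm at most $c_\delta\ve$. By Proposition~\ref{prop_wp}, $B^\ve(\rho^\ve-v)\in L^2(Q)$ almost surely. Lemma~\ref{lem_energy} therefore gives
\begin{equation}\label{error}
\E\big[\norm{\rho^\ve-v}_X^2\big]\le c\delta^2+c_\delta\ve^2.
\end{equation}
Since $\sup_t\norm{(v-u)(\cdot,t)}_{L^2(\R^d)}\le c_\delta\ve$, the theorem follows on letting $\ve\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By \eqref{apriori}, the functions $\rho^\ve$ and $u[w]$ take values in a fixed ball of $X$. Give this ball the metric of $C([0,T];L^2(\R^d))$. A sequence in the ball that converges in this metric also converges weakly in $L^2([0,T];H^1(\R^d))$, so the metric induces the topology of the theorem. By \eqref{path} and the continuous mapping theorem, $u[w^\ve]\to u[\Sigma W]=\orho$ in law. By Theorem~\ref{thm_compare}, the distance between $\rho^\ve$ and $u[w^\ve]$ tends to zero in probability. Hence $\rho^\ve\to\orho$ in law \cite[Theorem~3.1]{Bil}.
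\end{proof}

\appendix

\section{The convergence of the gradients}\label{sec_grad}

\begin{remark}\label{rem_false}
Theorem~\ref{thm_main} fails for the norm topology of $L^2([0,T];H^1(\R^d))$. Take $\Omega=\R/2\pi\mathbb Z$ with the uniform measure, $\tau_{x,t}\omega=\omega+x_1$, $A=(2+\sin\omega)I$, $B=0$, $S=0$, $f=0$ and a nonzero $g\in C_c^\infty(\R^d)$. Then $\Sigma=0$ and $\orho$ is deterministic. Convergence in law for the norm topology would thus imply almost sure convergence in norm along a subsequence. Testing \eqref{eq} with $\ve\cos(\omega+x_1/\ve)\varphi$, for $\varphi\in C_c^\infty(Q)$, gives
\[\int_Q\big(2+\sin(\omega+x_1/\ve)\big)\sin(\omega+x_1/\ve)\,\varphi\,\partial_1\rho^\ve=O(\ve).\]
In the limit we would get $\frac12\int_Q\varphi\,\partial_1\orho=0$ for all $\varphi$. Since $\orho\in L^2(Q)$, this forces $\orho=0$, which contradicts $g\ne0$.
\end{remark}

\begin{remark}
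The proof also recovers the exact correctors and describes the oscillations of $\nabla\rho^\ve$. Subtract two instances of \eqref{cell}, with errors $\delta$ and $\delta'$, and pair with $D\phi_i-D\phi_i'$. By \eqref{orth}, $\lambda\norm{D\phi_i-D\phi_i'}\le\delta+\delta'$. So there are $\Phi_i\in\Lpot$ with $\norm{D\phi_i-\Phi_i}\le\delta/\lambda$. Taking expectations in \eqref{cell}, or applying $D(D\,\cdot)$ to it weakly, and letting $\delta\to0$ gives
\[\oa e_i=\E[M(e_i+\Phi_i)]\qquad\text{and}\qquad\uD\Phi_i=D\big(D\cdot M(e_i+\Phi_i)\big),\]
the latter when tested against $\cD^d$. These are the relations that define the effective matrix in \cite{Feh24}. For smooth, compactly supported data, \eqref{average}, \eqref{gradv} and \eqref{error} then give
\[\lim_{\ve\to0}\E\int_Q\big|\nabla\rho^\ve-(e_i+\Phi_i^\ve)\,\partial_iu[w^\ve]\big|^2=0.\]
\end{remark}

\end{document}
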